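\documentclass[11pt,reqno]{amsart}

\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amssymb}
\usepackage{paralist}
\usepackage[colorlinks=true]{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prp}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{qst}[thm]{Question}
\theoremstyle{definition}
\newtheorem{dfn}[thm]{Definition}
\newtheorem{ntn}[thm]{Notation}
\newtheorem*{cnv}{Convention}
\theoremstyle{remark}
\newtheorem{rmk}[thm]{Remark}
\newtheorem{exa}[thm]{Example}

\renewcommand{\AA}{\mathbb{A}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\GG}{\mathbb{G}_{\mathrm m}}
\newcommand{\LL}{\mathbb{L}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\R}{\mathcal{R}}
\newcommand{\M}{\mathsf{M}}

\newcommand{\ol}[1]{\overline{#1}}
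\newcommand{\wt}[1]{\widetilde{#1}}
\newcommand{\set}[1]{{\left\{#1\right\}}}
\newcommand{\abs}[1]{{\left\vert#1\right\vert}}
\newcommand{\qbin}[2]{\genfrac{[}{]}{0pt}{}{#1}{#2}}

\DeclareMathOperator{\cont}{cont}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\Gr}{Gr}
\DeclareMathOperator{\MHM}{MHM}
\DeclareMathOperator{\pr}{pr}
\DeclareMathOperator{\Var}{Var}

\title[On a question of Aluffi and Marcolli]{Determinant hypersurface complements\\ and a question of Aluffi and Marcolli}
\author{Claude}
\date{Autonomous unpublished manuscript}


\subjclass[2020]{Primary 14C15; Secondary 14C30, 14M12, 14M25, 32S35, 81Q30}

\keywords{Determinant, mixed Tate motive, mixed Hodge module, torus orbit, manifold of frames, Feynman, Kirchhoff}

\numberwithin{equation}{section}

\begin{document}

\begin{abstract}
Aluffi and Marcolli related parametric Feynman integrals to the motive of the determinant hypersurface complement relative to a divisor that depends only on loop number and genus.
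They asked whether this motive is mixed Tate, and proved that it is at three loops.
We compute it in all cases and find a direct sum of Tate motives.
However, the answer becomes negative if one uses compact supports, or the part of the divisor that belongs to an individual planar graph.
Then every simple Hodge structure coming from a variety over a number field appears, up to Tate twist.
The negative results rest on the absence of cancellation in the cohomology of mixed Hodge modules on a torus.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Let $\Gamma$ be a connected graph with loop number (that is, first Betti number) $\ell$.
Its \emph{first Symanzik polynomial} is the determinant of an $\ell\times\ell$-matrix of linear forms in the edge variables, and it appears in the denominator of the parametric Feynman integral of $\Gamma$ (see \cite{BEK06}).
Many of these integrals evaluate to multiple zeta values, which are periods of mixed Tate motives.
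The hypersurfaces defined by the polynomials do not explain this, as they are far from mixed Tate in general (see \cite{BB03,BS12,BD13}).

Aluffi and Marcolli proposed to move the integral into a space whose motive is under control (see \cite{AM10} and \cite{Mar10}).
The above matrix maps the graph hypersurface complement to $\GL_\ell$, the complement of the \emph{determinant hypersurface}.
If the matrix is written in terms of the faces of an embedding of $\Gamma$ in a surface of genus $g$, then the boundary of the domain of integration lands in a normal crossing divisor $\Sigma_\Gamma\subseteq\GL_\ell$, which has one equation for each edge.
This in turn is part of a divisor $\Sigma_{\ell,g}$ which no longer depends on $\Gamma$ (see Definitions~\ref{dfn:universal} and \ref{dfn:graph}).
They thus arrived at a single problem for all graphs.

\begin{qst}[Aluffi and Marcolli]\label{qst}
Is the relative motive $\M(\GL_\ell,\Sigma_{\ell,g})$ mixed Tate for all $\ell$ and $g$?
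\end{qst}

Since $\GL_\ell$ is mixed Tate, this is a question about $\Sigma_{\ell,g}$ alone.
In that form it also enters as a hypothesis in the work of Marcolli and Ni on renormalization (see \cite{MN16}).
Aluffi and Marcolli gave a positive answer for $\ell=3$.
Their method is to treat separately the intersections of components of $\Sigma_{\ell,g}$, which they call \emph{manifolds of frames}.
If all of these were mixed Tate, then so would be
\begin{asparaitem}
\item the motive of the pair $(\GL_\ell,\Sigma_{\ell,g})$,
\item the motive with compact supports of $\Sigma_{\ell,g}$, which is the one seen by cutting and pasting, and
\item the motive of the pair $(\GL_\ell,\Sigma_\Gamma)$ for each graph $\Gamma$.
\end{asparaitem}

The universality theorem of Belkale and Brosnan (see \cite{BB03}) points to manifolds of frames of arbitrary complexity.
This decides none of the three statements, because the contributions of different strata may cancel.

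\smallskip

In this paper we decide all three.
In the first, everything beyond Tate motives does cancel.
The answer to Question~\ref{qst} is positive, and an elementary induction gives a closed formula for the motive (see Theorem~\ref{thm:tate}).
The second statement fails whenever $\ell-2g\ge22$ (see Theorem~\ref{thm:compact}).
The third fails even for planar graphs (see Theorem~\ref{thm:graph}).
In the last two cases every simple Hodge structure that comes from a variety over $\ol\QQ$ eventually occurs.

The negative results require a way to exclude cancellation.
We show that, up to Tate twists, the cohomology of a complex of mixed Hodge modules on a torus has exactly the composition factors that occur in the cohomology of its simple constituents.
Moreover, a simple constituent acquires no new factors on the torus orbits at the boundary (see Theorem~\ref{thm:torus}).
The first of these statements is a Hodge-theoretic relative of the exactness of the Mellin transform, due to Gabber and Loeser (see \cite{GL96}).
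Together they reduce our problem to matrices of given rank and support.
There we use constructions in the tradition of von Staudt, Mn\"ev, and Belkale and Brosnan (see \cite{Mne88,BB03}).

\begin{cnv}
Motives are objects of Voevodsky's category of geometric motives over $\QQ$, with rational coefficients (see \cite{Voe00}).
In statements on Hodge structures, varieties are taken over $\CC$, and cohomology has coefficients in $\QQ$.
\end{cnv}

The plan of the paper is the following.
Our results are stated in \S\ref{sec:summary}.
In \S\ref{sec:boards} we turn the divisors into unions of coordinate hyperplanes.
In \S\ref{sec:tate} we answer Question~\ref{qst}.
In \S\ref{sec:torus} we study cancellation on tori, and in \S\ref{sec:rank} we realize Hodge structures by rank conditions.
These two ingredients are combined in \S\ref{sec:compact} for compact supports, and in \S\ref{sec:graphs} for individual graphs.

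\section{Summary of results}\label{sec:summary}

We first recall the divisors of Aluffi and Marcolli (see \cite[\S5]{AM10}).
We consider them inside $\GL_\ell$ from the start.

\begin{dfn}[Universal divisor]\label{dfn:universal}
Let $g\ge0$ and suppose that $m:=\ell-2g\ge1$.
For $1\le i<j\le m+1$ define a linear form on $\ell\times\ell$-matrices by
\[
h_{i,j}:=
\begin{cases}
x_{i,j} & \text{if }j\le m,\\
x_{i,1}+\dots+x_{i,m} & \text{if }j=m+1.
\end{cases}
\]
Then $\Sigma_{\ell,g}\subseteq\GL_\ell$ is the union of the zero sets of all $h_{i,j}$.
\end{dfn}

\begin{dfn}[Divisor of a graph]\label{dfn:graph}
By an \emph{embedded graph} we mean a connected graph $\Gamma$ that is cellularly embedded in a closed oriented surface, together with a numbering of its faces.
We require that each face is bounded by a cycle, and that any two faces share at most one edge.
If $\Gamma$ has loop number $\ell$ and the surface has genus $g$, then there are $\ell-2g+1$ faces.
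The divisor $\Sigma_\Gamma\subseteq\Sigma_{\ell,g}$ is the union of the zero sets of those $h_{i,j}$ for which the faces $i$ and $j$ share an edge.
\end{dfn}

For a closed subvariety $\Sigma\subseteq X$, the \emph{relative motive} $\M(X,\Sigma)$ is the cone of $\M(\Sigma)\to\M(X)$.
Our positive result reads as follows.

\begin{thm}\label{thm:tate}
For all $g\ge0$ and $m=\ell-2g\ge1$, there is an isomorphism
\[
\M(\GL_\ell,\Sigma_{\ell,g})\cong\M\Big(\GG^{\binom{m+1}2}\times\GL_{2g}\Big)(2gm)\Big[4gm+\tbinom m2\Big].
\]
\end{thm}

Since $\M(\GL_k)\cong\bigotimes_{i=1}^k(\QQ\oplus\QQ(i)[2i-1])$ (see \cite{Big12}), we obtain

\begin{cor}\label{cor:tate}
Question~\ref{qst} has a positive answer.
The motive $\M(\GL_\ell,\Sigma_{\ell,g})$ is a direct sum of motives $\QQ(i)[j]$, and $\M(\Sigma_{\ell,g})$ is mixed Tate.\qed
\end{cor}

Our negative results are formulated in terms of Hodge structures.

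\begin{dfn}[Occurrence]\label{dfn:occur}
A simple Hodge structure $V$ \emph{occurs} in a mixed Hodge structure $H$ if some Tate twist of $V$ is a composition factor of $H$.
We call $V$ \emph{non-Tate} if it is not a twist of $\QQ$.
We call it \emph{arithmetic} if it occurs in the cohomology of a smooth projective variety defined over $\ol\QQ\subseteq\CC$.
We denote by $V_{11}$ the first cohomology of the modular curve $X_1(11)$, which has genus $1$.
\end{dfn}

If a non-Tate $V$ occurs in the Hodge realization of a motive (see \cite{Hub00}), then the motive is not mixed Tate.

\begin{thm}\label{thm:compact}
For each non-Tate arithmetic $V$ there is an integer $m_V$ such that $V$ occurs in $H_c^\bullet(\Sigma_{\ell,g})$ whenever $\ell-2g\ge m_V$.
For $V=V_{11}$ one can take $m_V=22$.
In particular, the motive with compact supports of $\Sigma_{\ell,g}$ is not mixed Tate if $\ell-2g\ge22$.
\end{thm}

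\begin{rmk}
There is no conflict with Corollary~\ref{cor:tate}.
The variety $\Sigma_{\ell,g}$ is neither smooth nor complete, so its two motives are neither dual nor equal.
\end{rmk}

\begin{thm}\label{thm:graph}
For each non-Tate arithmetic $V$ there is an embedded graph $\Gamma$ of genus $0$ such that $V$ occurs in $H^\bullet(\GL_\ell,\Sigma_\Gamma)$.
In particular, $\M(\GL_\ell,\Sigma_\Gamma)$ is not mixed Tate for this graph.
\end{thm}

The proof also yields an explicit $4$-regular graph with $56$ loops for which $V_{11}$ occurs (see Example~\ref{exa:56}).
It shows moreover that some manifold of frames of $\Sigma_{\ell,g}$ is not mixed Tate as soon as $\ell-2g\ge20$ (see Corollary~\ref{cor:frames}).

\section{Boards and divisors}\label{sec:boards}

\begin{dfn}[Boards]\label{dfn:board}
A \emph{board} is a set $S\subseteq\set{1,\dots,n}^2$ of matrix positions.
We set
\[
\Sigma_S:=\Big\{X\in\GL_n\ \Big|\ \prod_{e\in S}x_e=0\Big\},\qquad U_S:=\GL_n\setminus\Sigma_S.
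\]
The \emph{graph of $S$} is the bipartite graph with edge set $S$ whose vertices are the rows and the columns met by $S$.
An \emph{$a\times b$-rectangle} is the product of a set of $a$ rows and a set of $b$ columns.
The \emph{triangular board} is
\[
\Delta_m:=\set{(i,j)\mid1\le i\le j\le m}.
\]
\end{dfn}

\begin{lem}\label{lem:coordinates}
There is an automorphism of the variety $\GL_\ell$ that identifies $\Sigma_{\ell,g}$ with $\Sigma_{\Delta_m}$, and each $\Sigma_\Gamma$ with $\Sigma_{S_\Gamma}$, where
\[
S_\Gamma:=\set{(i,j-1)\mid i<j\text{ and the faces $i$ and $j$ share an edge}}.
\]
\end{lem}

\begin{proof}
Replace the first $m$ columns $c_1,\dots,c_m$ of a matrix by $c_2,\dots,c_m,c_1+\dots+c_m$.
This is right multiplication by an element of $\GL_\ell(\ZZ)$, and $h_{i,j}$ is the $(i,j-1)$-entry of the resulting matrix.
\end{proof}

\begin{ntn}[Classes]\label{ntn:classes}
We write $[-]$ for classes in the Grothendieck ring $K_0(\Var/Z)$ of varieties over a variety $Z$, and $\LL$ for the class of the affine line.
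The class of the Grassmannian $\Gr(t,k)$ is the Gaussian binomial coefficient $\qbin kt$ in $\LL$.
These satisfy the $q$-binomial theorem
\begin{equation}\label{eq:qbinomial}
\prod_{i=0}^{k-1}(1-z\LL^i)=\sum_{t=0}^k(-z)^t\LL^{\binom t2}\qbin kt.
\end{equation}
\end{ntn}

We shall use M\"obius inversion over subspaces in the following form.

\begin{lem}\label{lem:moebius}
Let $(X_z)_{z\in Z}$ be an algebraic family of matrices with $b$ columns.
Then in $K_0(\Var/Z)$
\[
[\set{z\mid\ker X_z=0}]=\sum_{t=0}^b(-1)^t\LL^{\binom t2}\cdot[\set{(z,K)\in Z\times\Gr(t,b)\mid X_zK=0}].
\]
\end{lem}

\begin{proof}
Over the locus where $\dim\ker X_z=k$, the $t$th variety on the right is a Zariski locally trivial bundle with fiber $\Gr(t,k)$.
Now evaluate \eqref{eq:qbinomial} at $1$.
\end{proof}

\section{The motive of the triangular board}\label{sec:tate}

In this section we prove Theorem~\ref{thm:tate} by removing the first row and column of the matrix.
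What makes this possible is that $\Delta_m$ meets the first column only once.

Let $X$ be a smooth variety, and let $\D=(D_e)_{e\in E}$ be a finite family of locally closed subvarieties such that all $D_I:=\bigcap_{e\in I}D_e$ are smooth.
We denote by $\M(X;\D)$ the motive given by the complex
\[
\cdots\to\bigoplus_{\abs I=2}D_I\to\bigoplus_{\abs I=1}D_I\to X
\]
of finite correspondences, with $X$ in degree $0$.
It obeys the following rules, by homotopy invariance and the Mayer--Vietoris triangles for open and closed covers (see \cite[\S\S2.1, 4.1]{Voe00}).

\begin{enumerate}[(M1)]
\item If all $D_e$ are closed, then $\M(X;\D)\cong\M(X,\bigcup_eD_e)$.
\item A morphism of families that restricts to a bundle of affine spaces on each $D_I$, including $D_\emptyset=X$, induces an isomorphism.
\item If for some $e\in E$ the maps $\M(D_I\cap D_e)\to\M(D_I)$ are isomorphisms for all $I\not\ni e$, then $\M(X;\D)=0$.
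\item The motive of $X\times X'$ with the preimages of the members of $\D$ and $\D'$ is $\M(X;\D)\otimes\M(X';\D')$.
\item A cover of $X$ by two open sets gives a Mayer--Vietoris triangle.
An open member of $\D$ can be replaced by the members of a finite open cover of it.
\end{enumerate}

For $0\le m\le n$, abbreviate $\M_{n,m}:=\M(\GL_n,\Sigma_{\Delta_m})$.

\begin{prp}\label{prp:recursion}
For $1\le m\le n$, we have
\[
\M_{n,m}\cong\M_{n-1,m-1}\otimes\M(\GG^m)(n-m)[2(n-m)+m-1].
\]
\end{prp}

\begin{proof}
By (M1), $\M_{n,m}=\M(\GL_n;\D)$ where $\D$ consists of the zero sets $D_e$ of the $x_e$ with $e\in\Delta_m$.
We use the same letter for restrictions of $\D$ to open sets.
Set $k:=n-1$ and write
\[
X=\begin{pmatrix}x&r\\c&A\end{pmatrix}\in\GL_n
\]
with a $k\times k$-matrix $A$.
If $r=0$, then $A$ is invertible.
So $\GL_n$ is covered by the open sets
\[
G':=\set{\det A\ne0},\qquad G'':=\set{r\ne0}.
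\]

We first show that $G''$ does not contribute.
Let $B$ be the variety of $n\times k$-matrices of rank $k$ with non-zero first row.
Recording the last $k$ columns and the determinant defines a map
\[
\varphi\colon G''\to B\times\GG.
\]
Given the last $k$ columns, both $\det X$ and $x$ are non-zero linear forms in the first column.
The former vanishes on the span of the last $k$ columns.
The latter does not, because $r\ne0$.
So they are linearly independent, and both $\varphi$ and its restriction to $D_{(1,1)}$ are bundles of affine spaces over $B\times\GG$.
All other members of $\D$, as well as $G'\cap G''$, are preimages under $\varphi$.
Hence (M3) gives
\[
\M(G'';\D)=0=\M(G'\cap G'';\D),
\]
and $\M_{n,m}\cong\M(G';\D)$ by (M5).

On $G'$ we use $v:=A^{-1}c$ in place of $c$.
Since $\det X=(x-rv)\det A$,
\[
G'\cong\GL_k\times Y,\qquad Y:=\set{(x,r,v)\in\AA^1\times\AA^k\times\AA^k\mid x\ne rv}.
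\]
No entry of $c$ belongs to the board.
So $\D$ consists of the preimages of the divisors of $\Delta_{m-1}$ in $\GL_k$, and of the family $\D_Y$ of zero sets of $x,r_1,\dots,r_{m-1}$ in $Y$.
By (M4),
\begin{equation}\label{eq:product}
\M_{n,m}\cong\M_{n-1,m-1}\otimes\M(Y;\D_Y).
\end{equation}

The map $(x,r,v)\mapsto(x-rv,r)$ makes $Y$ a bundle of affine spaces over $\GG\times\AA^k$.
It makes the zero set of $x$ a bundle of affine spaces over $\GG\times(\AA^k\setminus\set0)$.
We apply (M2), then (M5) to the cover of $\AA^k\setminus\set0$ by the sets $\set{r_j\ne0}$, and finally (M4).
The result is
\[
\M(Y;\D_Y)\cong\M(\GG)\otimes\M(\AA^1;\set0,\GG)^{\otimes(m-1)}\otimes\M(\AA^1;\GG)^{\otimes(n-m)}.
\]
Here $\M(\AA^1;\GG)\cong\QQ(1)[2]$.
Since $\M(\set0)\to\M(\AA^1)$ is an isomorphism and $\set0\cap\GG=\emptyset$, we also have $\M(\AA^1;\set0,\GG)\cong\M(\GG)[1]$.
Substituting into \eqref{eq:product} gives the claim.
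\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:tate}]
By Lemma~\ref{lem:coordinates}, the motive in question is $\M_{\ell,m}$.
We apply Proposition~\ref{prp:recursion} $m$ times.
The difference of the two indices equals $2g$ throughout, and the process ends with $\M_{2g,0}=\M(\GL_{2g})$.
\end{proof}

\begin{exa}[Two loops]
Theorem~\ref{thm:tate} gives $\M_{2,2}\cong\M(\GG^3)[1]$.
Here $\Sigma_{\Delta_2}$ consists of three copies of $\GG^2\times\AA^1$.
Two of them meet in $\GG^2$, and the third is disjoint from both.
The alternating sum of the classes of the motives of all intersections is indeed
\[
(1-\LL)(1-\LL^2)-3(1-\LL)^2+(1-\LL)^2=-(1-\LL)^3.
\]
\end{exa}

\section{Hodge modules and torus orbits}\label{sec:torus}

For a variety $Z$, let $\MHM(Z)$ be Saito's category of mixed Hodge modules, and let $D(Z)$ be its bounded derived category, with cohomology functors $\cH^i$ (see \cite[\S4]{Sai90}).
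All objects of $\MHM(Z)$ have finite length.
Over a point they are the graded polarizable mixed Hodge structures.
The six operations lift those on the underlying constructible complexes, and we use the following standard facts (see \cite[\S\S1.4, 4.1, 4.2]{BBD82}).

\begin{enumerate}[(H1)]
\item If $h$ is an affine morphism with fibers of dimension at most $d$, and $M$ is a mixed Hodge module, then $\cH^ih_!M=0$ unless $0\le i\le d$.
\item If $B$ is smooth and connected of dimension $d$, then the functor $\pr^*[d]\colon\MHM(Z)\to\MHM(Z\times B)$ is exact and fully faithful, and it preserves simple objects.
\item Restriction along an open embedding $j$ is exact.
If $P$ is simple and $j^*P\ne0$, then $j^*P$ is simple and $P=j_{!*}j^*P$.
The functor $j_{!*}$ preserves simple objects.
\end{enumerate}

\begin{dfn}[Content]\label{dfn:content}
The \emph{content} $\cont(M)$ of $M\in D(Z)$ is the set of composition factors of all $\cH^iM$, taken up to isomorphism and Tate twist.
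Any triangulated functor $\Psi$ that commutes with Tate twists satisfies
\begin{equation}\label{eq:trivial}
\cont(\Psi M)\subseteq\bigcup_{P\in\cont(M)}\cont(\Psi P).
\end{equation}
We say that $\Psi$ has \emph{no cancellation} if equality holds for all $M$.
This property is preserved by composition, and exact functors on mixed Hodge modules have it.
\end{dfn}

\begin{rmk}[Coefficients]\label{rmk:coefficients}
The Grothendieck group of $\MHM(Z)$ is a free module over $\ZZ[\LL^{\pm1}]$, where $\LL$ acts as the twist $(-1)$.
A basis is given by the simple objects up to twist.
It receives an $\LL$-linear map from $K_0(\Var/Z)$, which sends $h\colon Y\to Z$ to the class of $h_!\QQ_Y$.
A simple object whose coefficient in the class of $M$ is non-zero belongs to $\cont(M)$.
\end{rmk}

\begin{prp}\label{prp:gm}
For the projection $p\colon Z\times\GG\to Z$, the functor $p_!$ has no cancellation.
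\end{prp}

\begin{proof}
Set $\Phi^i:=\cH^ip_!$ on $\MHM(Z\times\GG)$.
By (H1), only $\Phi^0$ and $\Phi^1$ can be non-zero.
We claim that
\begin{equation}\label{eq:simple}
\cont(\Phi^1N)\subseteq\cont(\Phi^0N)\quad\text{if $N$ is simple.}
\end{equation}
Suppose that $\Phi^1N$ has a simple quotient $A$.
Then there is a non-zero morphism $p_!N\to A[-1]$, and by adjunction a non-zero morphism
\[
N\to p^!A[-1]=p^*A(1)[1].
\]
Its target is simple by (H2), so it is an isomorphism.
The projection formula now gives $\Phi^0N\cong A(1)$ and $\Phi^1N\cong A$, which proves \eqref{eq:simple}.

Next let $M$ be a mixed Hodge module with a simple subobject $N$.
By \eqref{eq:simple} and the exact sequence
\[
0\to\Phi^0N\to\Phi^0M\to\Phi^0(M/N)\to\Phi^1N,
\]
both $\cont(p_!N)$ and $\cont(\Phi^0(M/N))$ lie in $\cont(\Phi^0M)$.
By induction on the length of $M$, it follows that $\cont(p_!P)\subseteq\cont(\Phi^0M)$ for all $P\in\cont(M)$.

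Finally let $M$ be a complex.
The spectral sequence $\Phi^i\cH^jM\Rightarrow\cH^{i+j}p_!M$ has only two adjacent columns and hence degenerates.
So $\Phi^0\cH^jM$ is a quotient of $\cH^jp_!M$, and the previous case applies.
\end{proof}

The next lemma shows that $p_!$ also controls the boundary.

\begin{lem}\label{lem:boundary}
Let $k\colon Z\times\GG\to Z\times\AA^1$ be the inclusion, and let $i\colon Z\to Z\times\AA^1$ be the zero section.
For $M\in D(Z\times\GG)$ and $P\in\cont(k_!M)$, we have
\[
\cont(p_!k^*P)\cup\cont(i^*P)\subseteq\cont(p_!M).
\]
\end{lem}

\begin{proof}
The functor $k_!$ is exact by (H1).
So by Proposition~\ref{prp:gm} we may assume that $M$ is simple.
There is an exact sequence
\[
0\to i_*A\to k_!M\to k_{!*}M\to0
\]
with $A\in\MHM(Z)$.
Since $i^*k_!M=0$, it gives $i^*k_{!*}M\cong A[1]$.
By (H1), the functor $\cH^0\pr_!$ for the projection $Z\times\AA^1\to Z$ is left exact.
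It embeds $A$ in $\cH^0p_!M$, and hence $\cont(A)\subseteq\cont(p_!M)$.

If $P=k_{!*}M$, then $k^*P=M$ and $i^*P=A[1]$.
Otherwise $P=i_*A'$ for some $A'\in\cont(A)$, and then $k^*P=0$ and $i^*P=A'$.
\end{proof}

\begin{dfn}[Toric content]\label{dfn:toric}
The torus $T=\GG^d$ has one orbit in $\AA^d$ for each set of vanishing coordinates.
For $M\in D(\AA^d)$, we set
\[
\tau^\circ(M):=\cont R\Gamma_c(T,M),\qquad\tau(M):=\bigcup_O\cont R\Gamma_c(O,M),
\]
where $O$ runs over all orbits.
\end{dfn}

\begin{lem}\label{lem:orbits}
Let $j\colon T\to\AA^d$ be the inclusion, $M\in D(T)$ and $P\in\cont(j_!M)$.
Then $\tau(P)\subseteq\cont R\Gamma_c(T,M)$.
\end{lem}

\begin{proof}
We argue by induction on $d$, the case $d=0$ being clear.
Write $T=T'\times\GG$ with inclusion $j'\colon T'\to Z:=\AA^{d-1}$, and denote by $p'\colon T\to T'$ the projection.
Then $j_!M=k_!(j'\times1)_!M$ and $p_!(j'\times1)_!M=j'_!p'_!M$.
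So Lemma~\ref{lem:boundary} gives
\[
\cont(p_!k^*P)\cup\cont(i^*P)\subseteq\cont(j'_!p'_!M).
\]
The orbits in $\AA^d$ are of the form $O'\times\GG$ or $O'\times\set0$, where $O'$ is an orbit in $Z$.
By base change, \eqref{eq:trivial} and the induction hypothesis,
\[
\tau(P)=\tau(p_!k^*P)\cup\tau(i^*P)\subseteq\cont R\Gamma_c(T',p'_!M)=\cont R\Gamma_c(T,M).\qedhere
\]
\end{proof}

\begin{thm}[No cancellation on tori]\label{thm:torus}
Let $M\in D(\AA^d)$.
\begin{enumerate}[(a)]
\item\label{torus-a} The functor $R\Gamma_c(T,-)$ on $D(T)$ has no cancellation.
In particular, $\tau^\circ(M)=\bigcup_{P\in\cont(M)}\tau^\circ(P)$.
\item\label{torus-b} We have $\tau(M)=\bigcup_{P\in\cont(M)}\tau(P)$.
\item\label{torus-c} If $P\in\MHM(\AA^d)$ is simple and its support meets $T$, then $\tau(P)=\tau^\circ(P)$.
\end{enumerate}
\end{thm}

\begin{proof}\
\begin{asparaenum}[(a)]
\item Apply Proposition~\ref{prp:gm} $d$ times, and use that restriction to $T$ is exact.
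\item One inclusion is \eqref{eq:trivial}.
For the other, note that $M$ is an iterated extension of the complexes $M\vert_O$ extended by zero.
So each $P\in\cont(M)$ belongs to the content of one of these.
The closure of $O$ is an affine space with dense torus $O$, and Lemma~\ref{lem:orbits} gives $\tau(P)\subseteq\cont R\Gamma_c(O,M)$.
\item By (H3), $P$ is a quotient of $j_!j^*P$.
So Lemma~\ref{lem:orbits} applies to $j^*P$.\qedhere
\end{asparaenum}
\end{proof}

\section{Rank conditions on torus orbits}\label{sec:rank}

In this section we locate the Hodge structures that Theorem~\ref{thm:torus} will transport.
Fix $a\ge b$, and consider the space $\AA^{a\times b}$ of $a\times b$-matrices.
Its torus orbits consist of the matrices with a given support.

\begin{dfn}\label{dfn:R}
For an orbit $O\subseteq\AA^{a\times b}$, let $O_r\subseteq O$ be the locus of rank $r$.
We denote by $\R(a,b)$ the set of non-Tate simple Hodge structures, up to twist, that have a non-zero coefficient in some $[O_r]$ (see Remark~\ref{rmk:coefficients}).
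\end{dfn}

Let $I_r\in\MHM(\AA^{a\times b})$ be the intersection complex of the irreducible variety of matrices of rank at most $r$.
It is simple, and its support meets the dense torus if $r\ge1$.
For $t=b-r$, this variety has the classical resolution
\[
Z_t:=\set{(u,K)\in\AA^{a\times b}\times\Gr(t,b)\mid uK=0}.
\]
For $s>0$ the locus of rank $r-s$ has codimension $s(a-b+2t+s)$ in the image, and the fibers over it have dimension $st$.
So the resolution is small, and the direct image of $\QQ_{Z_t}$ is a shift of $I_{b-t}$.
In particular,
\begin{equation}\label{eq:small}
[Z_t]\mapsto\pm[I_{b-t}]
\end{equation}
under the map in Remark~\ref{rmk:coefficients}.

\begin{lem}\label{lem:IC}
Each $V\in\R(a,b)$ belongs to $\tau(I_r)$ for some $1\le r\le b-1$.
\end{lem}

\begin{proof}
Neither $\tau(I_0)$ nor $\tau(I_b)$ has a non-Tate element.
Suppose that $V\notin\tau(I_r)$ for all $r$.
Then for all $O$ and $t$ the coefficient of $V$ vanishes in the class
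\[
\sum_{r=0}^{b-t}\qbin{b-r}t\cdot[O_r]
\]
of the preimage of $O$ in $Z_t$.
This system is unitriangular, so the coefficient of $V$ vanishes in each $[O_r]$.
\end{proof}

Our explicit bounds come from torsion points on plane cubics.
We refer to Borisov and Roulleau (see \cite{BR24}) for a general treatment of modular curves as spaces of point configurations.

\begin{prp}\label{prp:eleven}
We have $V_{11}\in\R(11,10)$.
\end{prp}

\begin{proof}
Index the columns by $J:=\set{0,\pm1,\pm2,\pm3,\pm4,5}$, and the rows by the $3$-element subsets $\lambda\subseteq J$ whose sum is divisible by $11$.
There are ten such sets with sum zero, namely
\begin{gather*}
\set{0,i,-i}\ (1\le i\le4),\quad\pm\set{1,2,-3},\quad\pm\set{1,3,-4},\\
\set{-1,-4,5},\quad\set{-2,-3,5},
\end{gather*}
and one more, namely $\set{2,4,5}$.
Let $O$ be the orbit on which $u_{\lambda,i}=0$ exactly if $i\in\lambda$.
The graph of its support is connected.
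Scaling rows and columns so that the entries along a spanning tree become $1$ gives $O_3\cong\GG^{20}\times C$.
A matrix of rank $3$ factors through $\CC^3$, uniquely up to $\GL_3$.
So the points of $C$ are the projective equivalence classes of configurations of points $P_i$ and lines $L_\lambda$ in $\PP^2$ such that
\begin{equation}\label{eq:incidence}
P_i\in L_\lambda\iff i\in\lambda.
\end{equation}

We show that $\dim C\le1$.
By \eqref{eq:incidence}, the points are distinct, the lines are distinct, and no three of $P_{\pm1},P_{\pm2}$ are collinear.
Put these four in standard position.
The remaining points are obtained in the following order:
\begin{align*}
P_0&=P_1P_{-1}\cap P_2P_{-2},& P_{-3}&\in P_1P_2,& P_3&=P_0P_{-3}\cap P_{-1}P_{-2},\\
P_{-4}&\in P_1P_3,& P_4&=P_0P_{-4}\cap P_{-1}P_{-3},& P_5&=P_{-1}P_{-4}\cap P_{-2}P_{-3}.
\end{align*}
The choices of $P_{-3}$ and $P_{-4}$ for which all steps are defined form an irreducible surface.
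Let $E$ be a smooth plane cubic with a flex as its origin, and let $Q\in E$ have infinite order.
Then $P_i:=iQ$ defines a point of this surface at which $P_2,P_4,P_5$ are not collinear.
So their collinearity is a proper closed condition, and $\dim C\le1$.

If instead $Q$ has order $11$, then the points $P_i:=iQ$ satisfy \eqref{eq:incidence}.
By B\'ezout's theorem these ten points determine $E$, and then also its origin $P_0$ and $Q=P_1$.
This gives an injective morphism $Y_1(11)\to C$, so some component of $C$ is birational to $X_1(11)$.
Modulo Tate classes, $[C]$ equals $-\sum[H^1(C')]$, where $C'$ runs over the smooth projective models of the $1$-dimensional components.
Hence $V_{11}$ has a non-zero coefficient in $[C]$, and in $[O_3]=(\LL-1)^{20}\cdot[C]$.
\end{proof}

The following is a variant of the universality theorems in \cite{Mne88,BB03}.
Since we need not bound the rank, it has a short direct proof.

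\begin{prp}\label{prp:universal}
Each non-Tate arithmetic $V$ belongs to some $\R(a,b)$.
\end{prp}

\begin{proof}
A variety over a number field is also a scheme over $\QQ$.
So $V$ occurs in the cohomology of a smooth projective $\QQ$-scheme.
All twists of $V$ lie in degrees of the same parity, and hence $V$ has a non-zero coefficient in the class of this scheme.
Under any stratification the latter property passes to some stratum, and it is unaffected by taking products with $\GG$.

We may thus assume that it holds for an affine $\QQ$-scheme $Y$.
Write the equations of $Y$ as $1+f=1+f'$, where $f$ and $f'$ have non-negative integer coefficients.
After adding variables for intermediate results, they take the forms
\[
y_i=1,\quad y_i=y_j,\quad y_k=y_i+y_j,\quad y_k=y_iy_j.
\]
Pass to a stratum on which each variable is either zero or a unit, and omit the zero variables.
The only new type of equation is $0=y_i+y_j$.
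We replace it by $y=y_i+y_i$ and $y_i=y+y_j$, with a new unit $y$.
Now multiply by $\GG$ with coordinate $z_0$, and set $z_i:=z_0y_i$.
We arrive at a closed subscheme $Y\subseteq\GG^r$ defined by equations
\begin{equation}\label{eq:staudt}
z_i=z_j,\qquad z_k=z_i+z_j,\qquad z_i/z_j=z_k/z_l.
\end{equation}
By duplicating variables we make the indices within each equation distinct.

We now describe a system of vectors in $\CC^r$ and linear forms on $\CC^r$.
Each has a prescribed support, and certain forms are required to vanish on certain vectors.
It starts with two vectors $o$ and $z$ of full support.
The diagonal torus acts freely on such systems, and we use it to normalize $o=(1,\dots,1)$.
Write $e_i$ for the unit vectors and $\xi_i$ for the coordinates.

\begin{asparaitem}
\item For each pair $i\ne j$, add a form $\gamma_{i,j}$ and a vector $v_{i,j}$, both with support $\set{i,j}$, such that $\gamma_{i,j}(o)=0=\gamma_{i,j}(v_{i,j})$.
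They are multiples of $\xi_i-\xi_j$ and $e_i+e_j$.
\item For an equation $z_i=z_j$, require that $\gamma_{i,j}(z)=0$.
\item For an equation $z_k=z_i+z_j$, add a form with support $\set{i,j,k}$ that vanishes on $v_{i,k}$, $v_{j,k}$ and $z$.
The first two conditions make it a multiple of $\xi_i+\xi_j-\xi_k$.
\item For an equation $z_i/z_j=z_k/z_l$, add two forms with supports $\set{i,j}$ and $\set{k,l}$ that vanish on $z$.
Add also a vector with support $\set{i,j,k,l}$ on which these two forms, $\gamma_{i,k}$ and $\gamma_{j,l}$ vanish.
\end{asparaitem}

The added data exist exactly if $z$ satisfies \eqref{eq:staudt}, and each item is then unique up to a scalar.
So the variety of all such systems is the product of $Y$ with a torus.

Let $B$ be the matrix with the vectors as columns, and let $C$ be the matrix with the forms as rows.
As $D$ runs over the invertible diagonal $r\times r$-matrices, the matrices
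\[
\begin{pmatrix}D&B\\CD&CB\end{pmatrix}
\]
are precisely the matrices of rank $r$ in which certain entries are zero and certain others are non-zero.
They form a disjoint union of loci $O_r$, whose class is $[Y]$ times a power of $\LL-1$.
Appending zero rows ensures that $a\ge b$.
\end{proof}

\section{Compact supports}\label{sec:compact}

For a board $S\subseteq\set{1,\dots,n}^2$, let $\pi\colon\GL_n\to\AA^S$ be the coordinate projection, and set
\[
F_{n,S}:=\pi_!\QQ\in D(\AA^S).
\]
Then $\tau^\circ(F_{n,S})$ is the content of $R\Gamma_c(U_S,\QQ)$.
For $R\subseteq S$, the preimage in $\AA^S$ of an orbit in $\AA^R$ is a union of orbits, and hence
\begin{equation}\label{eq:monotone}
\tau(F_{n,R})\subseteq\tau(F_{n,S}).
\end{equation}

\begin{lem}\label{lem:rectangle}
If $R$ is an $a\times b$-rectangle with $a\ge b$, then $\R(a,b)\subseteq\tau(F_{n,R})$.
\end{lem}

\begin{proof}
Let $Y$ be the variety of $n\times b$-matrices of rank $b$, formed by the columns that meet $R$.
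Choosing the other columns one by one shows that
\[
[\GL_n]=[Y]\cdot\prod_{i=b}^{n-1}(\LL^n-\LL^i)\in K_0(\Var/\AA^R).
\]
The pairs of an $n\times b$-matrix and a $t$-dimensional subspace of its kernel form a vector bundle of rank $(n-a)(b-t)$ over $Z_t$.
So Lemma~\ref{lem:moebius} gives
\[
[Y]=\sum_{t=0}^b(-1)^t\LL^{\binom t2+(n-a)(b-t)}\cdot[Z_t]\in K_0(\Var/\AA^R).
\]
By \eqref{eq:small} and Remark~\ref{rmk:coefficients}, every $I_r$ belongs to $\cont(F_{n,R})$.
We conclude by Lemma~\ref{lem:IC} and Theorem~\ref{thm:torus}.\eqref{torus-b}.
\end{proof}

It remains to pass from all orbits to the dense one.
Theorem~\ref{thm:torus}.\eqref{torus-c} does not apply to constituents that are supported on a coordinate hyperplane.
A Schur complement at the corner of the triangle moves them into the torus.

\begin{lem}\label{lem:schur}
For $3\le m\le n$, we have $\tau(F_{n-1,\Delta_{m-2}})\subseteq\tau^\circ(F_{n,\Delta_m})$.
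\end{lem}

\begin{proof}
Deleting row $1$ and column $m$ turns $\Delta_m$ into
\[
\Delta':=\set{(i,j)\mid2\le i\le j\le m-1},
\]
which is a copy of $\Delta_{m-2}$ in a matrix of size $n-1$.
On the open set $\Omega:=\set{u_{1,m}\ne0}\subseteq\AA^{\Delta_m}$, define
\[
\sigma\colon\Omega\to\AA^{\Delta'},\qquad\sigma(u)_{i,j}:=u_{i,j}-\frac{u_{i,m}\,u_{1,j}}{u_{1,m}}.
\]
This is a trivial fibration with fiber $\GG\times\AA^{2m-2}$.
Its restriction to the dense torus $T$ is still surjective.
Indeed, one can take all $u_{1,j}$ equal to $1$, and all $u_{i,m}$ with $i>1$ equal to a general number.

A matrix with $x_{1,m}\ne0$ is invertible exactly if its Schur complement at this entry is.
The $2(n-m)$ entries of row $1$ and column $m$ outside the board are then arbitrary.
Hence $\pi^{-1}(\Omega)\cong(\Omega\times_{\AA^{\Delta'}}\GL_{n-1})\times\AA^{2(n-m)}$ and, up to shift and twist,
\[
F_{n,\Delta_m}\vert_\Omega\cong\sigma^*F_{n-1,\Delta'}.
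\]

Let $P\in\cont(F_{n-1,\Delta'})$.
By (H2) and (H3), there is a $\wt P\in\cont(F_{n,\Delta_m})$ whose restriction to $\Omega$ is $\sigma^*P[2m-1]$.
Its support meets $T$, because $\sigma\vert_T$ is surjective.
So Theorem~\ref{thm:torus}.\eqref{torus-c} and \eqref{torus-a} give
\[
\tau(\wt P)=\tau^\circ(\wt P)\subseteq\tau^\circ(F_{n,\Delta_m}).
\]
For an orbit $O\subseteq\AA^{\Delta'}$, consider the orbit $O\times\GG\subseteq\Omega$ on which $u_{1,m}$ is the only non-zero coordinate outside $\Delta'$.
There $\sigma$ is the projection to $O$.
The K\"unneth formula thus shows that $\tau(P)\subseteq\tau(\wt P)$, and the claim follows from \eqref{eq:trivial}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:compact}]
By Proposition~\ref{prp:universal}, $V\in\R(a,b)$ for some $a\ge b$.
Set $m_V:=a+b+1$.
For $V=V_{11}$, Proposition~\ref{prp:eleven} permits $m_V=22$.
If $m=\ell-2g\ge m_V$, then $\Delta_{m-2}$ contains the rectangle $R$ with rows $1,\dots,a$ and columns $a,\dots,a+b-1$.
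By Lemma~\ref{lem:rectangle}, \eqref{eq:monotone} and Lemma~\ref{lem:schur},
\[
V\in\tau(F_{\ell-1,R})\subseteq\tau(F_{\ell-1,\Delta_{m-2}})\subseteq\tau^\circ(F_{\ell,\Delta_m}).
\]
By Lemma~\ref{lem:coordinates}, this means that $V$ occurs in $H_c^\bullet(\GL_\ell\setminus\Sigma_{\ell,g})$.
It does not occur in $H_c^\bullet(\GL_\ell)$, so it occurs in $H_c^\bullet(\Sigma_{\ell,g})$.
\end{proof}

\section{Divisors of individual graphs}\label{sec:graphs}

We return to relative cohomology without support conditions.
Here the relevant torus lies in the dual space of matrices.
For a non-empty board $S\subseteq\set{1,\dots,n}^2$, let $T_S=\GG^S$ be the torus of $n\times n$-matrices $y$ with support $S$.
Set
\[
\langle x,y\rangle:=\sum_{e\in S}x_ey_e,\qquad W_S:=\set{(X,y)\in\GL_n\times T_S\mid\langle X,y\rangle=1}.
\]
The following lemma is an instance of the homogeneous Fourier transformation (see \cite{Lau03}).
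We give a proof that stays within mixed Hodge modules.

\begin{lem}\label{lem:radon}
A non-Tate $V$ occurs in $H^\bullet(\GL_n,\Sigma_S)$ if and only if it occurs in $H_c^\bullet(W_S)$.
\end{lem}

\begin{proof}
Let $W\subseteq\AA^S\times T_S$ be the smooth hypersurface $\langle x,y\rangle=1$, and let $q\colon\AA^S\times T_S\to\AA^S$ be the projection.
The Gysin map defines a distinguished triangle
\begin{equation}\label{eq:gysin}
q_!\QQ_W(-1)[-2]\to q_!\QQ\to K\to
\end{equation}
in $D(\AA^S)$.
We determine $K$.

For $e\in S$, let $i_e$ be the inclusion of the hyperplane $x_e=0$, and let $\pr_e$ be the projection onto it.
Solving for $x_e$ exhibits $W$ as a section of the trivial line bundle $\pr_e\times1$.
So the Gysin map becomes an isomorphism under $\pr_{e!}$, and $\pr_{e!}K=0$.
The $\GG$-action $(x_e,y_e)\mapsto(tx_e,t^{-1}y_e)$ preserves $W$.
Hence the cohomology sheaves of $K$ are locally constant along the orbits of scaling $x_e$.
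For such complexes $i_e^!K\cong\pr_{e!}K$ (see \cite[Prop.~3.7.5]{KS90}), and therefore $i_e^!K=0$.
As this holds for all $e$, the $!$-restriction of $K$ to each non-dense orbit vanishes.
This means that $K\cong j_*j^*K$, where $j$ is the inclusion of the dense torus in $\AA^S$.

Over this torus, the substitution $z_e=x_ey_e$ trivializes the pair $(\AA^S\times T_S,W)$.
Thus $K\cong j_*\QQ\otimes C$, where $C$ is the cone of the Gysin map on $R\Gamma_c$ for the hypersurface $H:=\set{\sum z_e=1}\subseteq T_S$.
As $H$ is the complement of a hyperplane arrangement, all composition factors of $C$ are Tate.
Moreover $C\ne0$, since its class is $(\LL-1)^{\abs S}-\LL\cdot[H]=(-1)^{\abs S}$.

The projection $\pi\colon\GL_n\to\AA^S$ is smooth.
So $\pi^*j_*\QQ$ is the direct image of $\QQ_{U_S}$, and $R\Gamma_c(\GL_n,\pi^*j_*\QQ)$ is dual to the complex computing $H^\bullet(\GL_n,\Sigma_S)$, up to shift and twist.
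A polarizable Hodge structure is a twist of its dual.
Hence $V$ occurs in $H^\bullet(\GL_n,\Sigma_S)$ exactly if it occurs in $H_c^\bullet(\GL_n,\pi^*K)$.
By base change, \eqref{eq:gysin} yields a triangle
\[
R\Gamma_c(W_S,\QQ)(-1)[-2]\to R\Gamma_c(\GL_n\times T_S,\QQ)\to R\Gamma_c(\GL_n,\pi^*K)\to
\]
whose middle term has only Tate composition factors.
\end{proof}

\begin{lem}\label{lem:class}
Let $T_{S,\nu}\subseteq T_S$ be the locus where $\dim\ker y=\nu$.
Then
\[
\LL\cdot[W_S]=[\GL_n\times T_S]-(-1)^n\LL^{\binom n2}\sum_\nu\prod_{i=1}^\nu(1-\LL^i)\cdot[T_{S,\nu}]\in K_0(\Var/T_S).
\]
\end{lem}

Over finite fields this is a character sum known from the work of Delsarte (see \cite{Del78}).

\begin{proof}
We work over $T_{S,\nu}$, and apply Lemma~\ref{lem:moebius} to the variety of all pairs $(X,y)$ with $\langle X,y\rangle=1$.
For $K\in\Gr(t,n)$, the matrices $X$ with $XK=0$ form a vector space of dimension $n(n-t)$.
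The form $\langle-,y\rangle$ vanishes on it exactly if $K$ contains the row space of $y$.
These $K$ form a Grassmann bundle whose fiber has class $\qbin\nu{n-t}$.
For all other $K$, the equation $\langle X,y\rangle=1$ defines an affine hyperplane.
So the part of $\LL\cdot[W_S]$ over $T_{S,\nu}$ is $[T_{S,\nu}]$ times
\[
\sum_{t=0}^n(-1)^t\LL^{\binom t2+n(n-t)}\left(\qbin nt-\qbin\nu{n-t}\right).
\]
The first terms add up to $[\GL_n]$, by Lemma~\ref{lem:moebius} again.
For $s=n-t$, the exponent of $\LL$ equals $\binom n2+\binom s2+s$.
So the second terms are summed by \eqref{eq:qbinomial} with $z=\LL$.
\end{proof}

\begin{rmk}[The triangle revisited]
All matrices with support $\Delta_m$ have rank $m$.
So for $S=\Delta_m$ the dual torus meets only one rank stratum, which explains the cancellation in Theorem~\ref{thm:tate}.
\end{rmk}

An \emph{odd subdivision} of a graph is obtained by replacing each edge by a path of odd length, possibly of length $1$.

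\begin{prp}\label{prp:subdivision}
Suppose that the graph of $S$ is an odd subdivision of the graph $K_{a,b}$ of an $a\times b$-rectangle $R$, where $a\ge b$.
Then each $V\in\R(a,b)$ occurs in $H^\bullet(\GL_n,\Sigma_S)$.
\end{prp}

\begin{proof}
Consider three consecutive positions $(i,j'),(i',j'),(i',j)$ on one of the paths, with entries $\alpha,\beta,\gamma$ in $y\in T_S$.
Row $i'$ and column $j'$ have no other non-zero entries, and $y_{i,j}=0$.
The Schur complement at $\beta$ therefore deletes this row and column, puts $-\alpha\gamma/\beta$ in position $(i,j)$, and changes nothing else.
It shortens the path by two and preserves the dimension of the kernel.
Iterating gives a split surjection of tori $\sigma\colon T_S\to T_R\subseteq\AA^{a\times b}$ and a constant $c\ge0$ such that
\[
\dim\ker y=c+\dim\ker\sigma(y).
\]
Here the kernel on the right is taken in $\CC^b$.
By \eqref{eq:qbinomial},
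\[
\prod_{i=1}^{c+k}(1-\LL^i)=\sum_{t=0}^kc_t\cdot\qbin kt,\qquad c_t:=(-1)^t\LL^{\binom t2+(c+1)t}\prod_{i=1}^c(1-\LL^i)\ne0.
\]
So the sum over $\nu$ in Lemma~\ref{lem:class} equals $\sum_tc_t\cdot[Z_t\times_{\AA^{a\times b}}T_S]$.

For $1\le r\le b-1$, let $N_r$ be the shift of $\sigma^*(I_r\vert_{T_R})$ that lies in $\MHM(T_S)$.
These objects are simple by (H2) and (H3), and their supports are distinct proper subvarieties of $T_S$.
By Lemma~\ref{lem:class}, \eqref{eq:small} and Remark~\ref{rmk:coefficients}, each of them belongs to $\cont(h_!\QQ)$, where $h\colon W_S\to T_S$ is the projection.
By Theorem~\ref{thm:torus}.\eqref{torus-c}, the K\"unneth formula and Theorem~\ref{thm:torus}.\eqref{torus-a},
\[
\tau(I_r)=\tau^\circ(I_r)=\cont R\Gamma_c(T_S,N_r)\subseteq\cont R\Gamma_c(W_S,\QQ).
\]
Lemmas~\ref{lem:IC} and \ref{lem:radon} complete the proof.
\end{proof}

\begin{cor}\label{cor:frames}
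If $\ell-2g\ge20$, then $V_{11}$ occurs in the cohomology of some intersection of components of $\Sigma_{\ell,g}$.
\end{cor}

\begin{proof}
The board $\Delta_{20}$ contains an $11\times10$-rectangle $R$.
By Propositions~\ref{prp:eleven} and \ref{prp:subdivision}, $V_{11}$ occurs in $H^\bullet(\GL_\ell,\Sigma_R)$.
Now apply the Mayer--Vietoris spectral sequence.
\end{proof}

\begin{exa}[A $4$-regular graph]\label{exa:56}
By a theorem of Ringel (see \cite{Rin65}), $K_{a,b}$ has genus $\lceil(a-2)(b-2)/4\rceil$.
So $K_{11,10}$ has an embedding of genus $18$, and by Euler's formula its $55$ faces are all quadrilaterals.
The dual graph $\Gamma$ is $4$-regular with $55$ vertices and $\ell=56$ loops.
Number its faces so that those from the part of size $11$ come first.
Then $S_\Gamma$ is an $11\times10$-rectangle, and $V_{11}$ occurs in $H^\bullet(\GL_{56},\Sigma_\Gamma)$.
\end{exa}

To get down to genus $0$, we use that one face of $\Gamma$ can index both a row and a column of $S_\Gamma$.
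It can therefore serve as a crossing.

\begin{proof}[Proof of Theorem~\ref{thm:graph}]
By Proposition~\ref{prp:universal}, $V\in\R(a,b)$ for some $a\ge b$.
Appending zero rows and columns, we may assume that $b\ge3$.
Draw $K_{a,b}$ in the plane with straight edges in general position.
Choose an odd subdivision $G$ with the following properties:
\begin{asparaitem}
\item Each crossing is a subdivision vertex on both edges, a row vertex on one of them and a column vertex on the other.
\item Along each edge, the crossings are separated from each other and from the ends by further subdivision vertices.
\end{asparaitem}
Identifying the two vertices at each crossing gives a simple plane graph $H$.
Deleting a vertex of $H$ removes from $G$ either one vertex, or inner vertices of two different paths.
Since $K_{a,b}$ is $2$-connected and $3$-edge-connected, it follows that $H$ is $2$-connected.

Let $\Gamma$ be the plane dual of $H$, so that its faces are the vertices of $H$.
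They are bounded by cycles because $H$ is $2$-connected, and any two share at most one edge because $H$ is simple.
Number first the row vertices that are not crossings, then the crossings, and finally the remaining column vertices.
No two crossings are adjacent.
So for each edge of $G$, the number $i$ of its row end is smaller than the number $j$ of its column end, and the edge contributes the position $(i,j-1)$ to $S_\Gamma$.
Distinct row vertices of $G$ get distinct rows, and likewise for columns.
Hence the graph of $S_\Gamma$ is $G$, and the theorem follows from Lemma~\ref{lem:coordinates} and Proposition~\ref{prp:subdivision}.
\end{proof}

\section*{Conclusion}

The motive in Question~\ref{qst} is mixed Tate at every loop order.
It is even split, so its periods lie in $\QQ[2\pi i]$.
The divisors of individual graphs, on the other hand, produce every non-Tate arithmetic Hodge structure.
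All of these are lost when $\Sigma_\Gamma$ is enlarged to $\Sigma_{\ell,g}$, and so the positive answer should not be read as a restriction on Feynman periods.

We do not know the least value of $\ell-2g$ at which $H_c^\bullet(\Sigma_{\ell,g})$ ceases to be of Tate type.
Also, Theorem~\ref{thm:compact} concerns cohomology groups rather than their alternating sum.
It leaves open whether the class of $\Sigma_{\ell,g}$ in the Grothendieck ring fails to be a polynomial in $\LL$ for all large $\ell-2g$.

\end{document}
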